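\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\EASY}{\mathsf{EASY}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\NAND}{\mathsf{NAND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\Hyp}{\#\mathsf{Hyper2Spin}(f,\Delta,c)}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ub}{\mathbf{u}}

\begin{document}
\title{A short proof of inapproximability for 2-spin systems on $k$-uniform bounded-degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric Boolean function $f$ of arity $k$ defines a 2-spin model on $k$-uniform hypergraphs. Galanis and Goldberg proved that, unless $f$ is one of seven easy functions, the partition function of this model is $\NP$-hard to approximate within an exponential factor once the degree bound is a sufficiently large constant. Their argument combines the Sly--Sun theorem, Schaefer's dichotomy and a long case analysis. We give a short proof of the full theorem that needs none of these. Its only external ingredient is the hardness of approximating maximum independent set and maximum cut in graphs of maximum degree three. A single lemma handles every non-easy $f$ on the assumption that spins can be pinned to~$0$. When no pinning is possible, the same lemma still applies, with a free reference spin inside each gadget playing the role of~$0$.
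\end{abstract}

\section{Introduction}

Counting independent sets admits an efficient approximation scheme on graphs of maximum degree five \cite{Weitz} and is intractable on graphs of maximum degree six \cite{Sly,SlySun}. For spin systems on hypergraphs such exact thresholds are generally unknown. Galanis and Goldberg \cite{GG} showed, however, that every non-trivial unweighted 2-spin model becomes intractable at some constant degree. The purpose of this paper is to give a short and elementary proof of their theorem.

A \emph{$k$-uniform hypergraph} $H=(V,\mathcal F)$ has as its hyperedges a set $\mathcal F$ of $k$-element subsets of~$V$. The \emph{degree} of a vertex is the number of hyperedges containing it. For a symmetric function $f\colon\{0,1\}^k\to\{0,1\}$, the \emph{partition function} of $H$ is
\[
Z_{f;H}=\sum_{\sigma\colon V\to\{0,1\}}\ \prod_{\{v_1,\dots,v_k\}\in\mathcal F}f(\sigma(v_1),\dots,\sigma(v_k)).
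\]
We call $\sigma$ a \emph{configuration} and $\sigma(v)$ the \emph{spin} of $v$. For a degree bound $\Delta$ and a real $c>1$, we consider the following problem from \cite{GG}.
\begin{description}\itemsep0pt
\item[\it Name] $\Hyp$.
\item[\it Instance] A $k$-uniform hypergraph $H$ with $n$ vertices, each of degree at most $\Delta$.
\item[\it Output] A number $\widehat Z$ between $c^{-n}Z_{f;H}$ and $c^{n}Z_{f;H}$.
\end{description}

We write a symmetric function as a list $[w_0,\dots,w_k]$, where $w_i$ is its value on inputs with $i$ ones. For example, the model $[1,1,0]$ counts the independent sets of a graph.

\begin{definition}\label{def:easy}
Let $k\ge1$. A Boolean function $[w_0,\dots,w_k]$ is \emph{easy} if its entries are all~$1$, or its entries alternate between $0$ and $1$, or $w_i=0$ for all $0<i<k$. The set of easy functions of arity $k$ is denoted $\EASY(k)$.
\end{definition}

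For $k\ge2$ these are exactly the seven functions of \cite[Definition~1]{GG}: the two constants, the two parity functions, and the indicators of ``all zero'', ``all one'' and ``all equal''. Each describes a linear system over $\mathrm{GF}(2)$, so its partition function can be computed in polynomial time. All other functions are hard.

\begin{theorem}[Galanis and Goldberg {\cite[Theorem~3]{GG}}]\label{thm:main}
Let $k\ge2$, and let $f\colon\{0,1\}^k\to\{0,1\}$ be symmetric and not in $\EASY(k)$. There are constants $\Delta_0$ and $c>1$ such that $\Hyp$ is $\NP$-hard for every $\Delta\ge\Delta_0$.
\end{theorem}

As in \cite{GG}, we do not try to optimise $\Delta_0$. It has to depend on $f$, because the model $[1,\dots,1,0]$ has an FPRAS when $k\ge2\Delta+1$ \cite{BDK}.

\subsection{Counting Constraint Satisfaction and Earlier Work}

The partition function $Z_{f;H}$ counts the solutions of a constraint satisfaction problem (CSP) in which no constraint repeats a variable. Theorem~\ref{thm:main} therefore also holds for the bounded-degree counting CSP with language $\{f\}$. Dyer, Goldberg and Jerrum \cite{DGJ} classified approximate Boolean counting CSPs without a degree bound. Dyer, Goldberg, Jalsenius and Richerby \cite{DGJR} treated bounded degrees when the language can pin a variable to either value. Theorem~\ref{thm:main} is harder because neither pinning nor repetition is provided, and a gadget of bounded degree may only be able to approximate them.

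The proof in \cite{GG} builds an approximation to an antiferromagnetic binary interaction. It shows that this approximation lies in the non-uniqueness region of a regular tree, and applies the theorem of Sly and Sun \cite{SlySun}. The gadgets are found by three separate case analyses, according to whether two, one or no spin values can be pinned. The last of these also uses Schaefer's theorem \cite{Schaefer} and an exact equality gadget. Galanis, Goldberg and Yang \cite{GGY} extended the theorem to a classification of all Boolean languages, which we do not reprove. Their argument uses the inapproximability lemma of \cite{GG}, and hence also depends on \cite{SlySun}.

\subsection{Proof Techniques}

We work with limits of gadgets, so that approximate pinning and approximate equality can be used as if they were exact. The approximation error is dealt with once, in the final reduction (Section~\ref{sec:hard}). That reduction is elementary because we need only the binary functions $[1,1,0]$, $[0,1,1]$ and $[1,2,1]$. For these, the logarithm of the partition function estimates the size of a maximum independent set or a maximum cut.

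Two observations replace the case analyses of \cite{GG}. First, pinning to $0$ gives access to every prefix of the list $[w_0,\dots,w_k]$. The \emph{shortest prefix that is not easy} differs from an easy function in just one entry, and it quickly yields $[1,1,0]$ or $[0,1,1]$ (Lemma~\ref{lem:prefix}). Second, if neither spin can be pinned then $f$ is invariant under complementation and can enforce equality. We then use the same gadget, but tie the vertices that should be pinned to a \emph{free reference vertex belonging to that gadget}. Summing over the reference spin gives $[1,1,0]+[0,1,1]=[1,2,1]$. So the functions that cannot pin need no analysis of their own.

Several ingredients come from earlier work. Closure under limits is the $\mathrm{pps}_\omega$-definability of Bulatov et al.\ \cite{BDGJM}, here without free equality. Extracting the maximisers of a function by powering is the max-implementation of Bulatov and Hedayaty \cite{BH}; special cases are used in \cite{DGJ,GG}. Lemma~\ref{lem:classify} is the Boolean case of \cite[Lemmas~13 and~14]{GG}. We keep their equality gadget and shorten the proof of self-duality. Lemma~\ref{lem:prefix} is a symmetric, repetition-free counterpart of \cite[Lemma~5.30]{CKS}, and sums like those in its proof occur among the subcases of \cite{GG}. A single global reference variable is used for complement-closed languages in \cite{DGJ}, at the cost of unbounded degree. Finally, Lemma~\ref{lem:graphs} is an error-tolerant form of two classical reductions: the blow-up for independent sets \cite{LV,DGGJ} and the reduction from maximum cut to the Ising model \cite{JS}.

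\subsection{Notation}

All functions map some $\{0,1\}^m$ to the non-negative reals, and logarithms are to base~$2$. We put
\[
\delta_0=[1,0],\quad \delta_1=[0,1],\quad \EQ=[1,0,1],\quad \NAND=[1,1,0],\quad \OR=[0,1,1].
\]
The complement of a vector $\xb$ is $\overline{\xb}$. The function $f$ is \emph{self-dual} if $f(\overline{\xb})=f(\xb)$ for all $\xb$. \emph{Swapping the spins} means replacing $f(\xb)$ by $f(\overline{\xb})$. This reverses the list of $f$, and it affects neither $Z_{f;H}$ nor membership of $\EASY(k)$.

\section{Properties of symmetric Boolean functions}\label{sec:properties}

\subsection{Realising functions by gadgets}

\begin{definition}\label{def:realise}
Let $\Gamma$ be a set of functions. A \emph{$\Gamma$-gadget} is an expression
\[
F(x_1,\dots,x_m)=\sum_{z_1,\dots,z_\ell\in\{0,1\}}\ \prod_{j=1}^{s}g_j(\ub_j),
\]
where each $g_j$ is in $\Gamma$ and each $\ub_j$ is a tuple of \emph{distinct} variables from $x_1,\dots,x_m,z_1,\dots,z_\ell$. The $z_i$ are its \emph{internal} variables. We say that $\Gamma$ \emph{realises} a function $g$ if $g$ is a pointwise limit of positive multiples of $\Gamma$-gadgets. When $\Gamma=\{f\}$ we say that $f$ realises $g$.
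\end{definition}

\begin{lemma}\label{lem:trans}
If $\Gamma$ realises every function in $\Gamma'$, and $\Gamma'$ realises $g$, then $\Gamma$ realises $g$.
\end{lemma}
\begin{proof}
Let $F$ be a $\Gamma'$-gadget. Replace each factor of $F$ by a positive multiple of a $\Gamma$-gadget that approximates it, using fresh internal variables. The result is a positive multiple of a $\Gamma$-gadget. Each value of $F$ is a polynomial in the values of its factors, so the result tends to $F$ as the approximations improve. Thus $\Gamma$ realises every $\Gamma'$-gadget. The functions realised by $\Gamma$ are closed under positive scaling and limits, so they include $g$.
\end{proof}

By Lemma~\ref{lem:trans}, a function that has been realised may be used in further gadgets. We will apply the following three operations to a realised function $g$.
\begin{description}
\item[Summing.] We may sum over any of the arguments of $g$. For a symmetric $g$, summing over one argument replaces the list by the list of sums of adjacent entries.
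\item[Pinning.] If $\delta_s$ is realised, then so is $g(\xb,s)=\sum_z g(\xb,z)\delta_s(z)$. For a symmetric $g$, pinning an argument to $0$ deletes the last entry of the list, and pinning it to $1$ deletes the first.
\item[Maximising.] If $g$ is not identically zero, then the indicator of the set of inputs that maximise $g$ is realised, since it equals $\lim_{n\to\infty}(g/\max g)^n$. In particular, $[a,b]$ realises $\delta_0$ if $a>b$ and $\delta_1$ if $a<b$.
\end{description}

\subsection{Functions that cannot pin}

\begin{lemma}\label{lem:classify}
Let $k\ge2$ and let $f=[w_0,\dots,w_k]$ be Boolean and not constant. If $f$ realises neither $\delta_0$ nor $\delta_1$, then $f$ realises $\EQ$ and is self-dual.
\end{lemma}
\begin{proof}
Every unary function realised by $f$ is constant, since otherwise maximising would give $\delta_0$ or $\delta_1$. Consider the gadget
\[
F(x,y)=\sum_{\zb\in\{0,1\}^{k-1}}f(x,\zb)f(y,\zb).
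\]
As $f$ is Boolean, $F(x,x)=\sum_{\zb}f(x,\zb)$. This is a realised unary function, so $F(0,0)=F(1,1)$. Also $F(0,1)=F(1,0)$, and
\[
F(0,0)+F(1,1)-2F(0,1)=\sum_{\zb}\bigl(f(0,\zb)-f(1,\zb)\bigr)^2>0,
\]
because $w_i\ne w_{i+1}$ for some $i$. Maximising $F$ therefore gives $\EQ$.

It follows that, for $1\le a\le k$, $f$ realises the unary function
\[
x\ \mapsto\ \sum_{y,z_1,\dots,z_k}f(z_1,\dots,z_k)\prod_{i\le a}\EQ(z_i,x)\prod_{i>a}\EQ(z_i,y),
\]
whose list is $[w_0+w_{k-a},\,w_a+w_k]$. Its two entries must be equal. Taking $a=k$ gives $w_0=w_k$, and then $w_a=w_{k-a}$ for every $a$.
\end{proof}

The next lemma supplies the substitute for pinning in this situation.

\begin{lemma}\label{lem:reference}
Suppose that $f$ is self-dual and realises $\EQ$. If $\{f,\delta_0\}$ realises $g$, then $f$ realises $g(\xb)+g(\overline{\xb})$.
\end{lemma}
\begin{proof}
Let $F$ be an $\{f,\delta_0\}$-gadget. Introduce one new internal variable $r$, and replace every factor $\delta_0(u)$ by $\EQ(u,r)$. In the resulting $\{f,\EQ\}$-gadget, the terms with $r=0$ sum to $F(\xb)$. Complementing all variables leaves every factor unchanged, so the terms with $r=1$ sum to $F(\overline{\xb})$. Hence $f$ realises $F(\xb)+F(\overline{\xb})$. Now scale and pass to the limit.
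\end{proof}

\section{An inapproximability lemma}\label{sec:hard}

This section reduces Theorem~\ref{thm:main} to a question about realising binary functions.

\begin{lemma}\label{lem:hard}
Let $f$ be a symmetric Boolean function that realises $\NAND$, $\OR$ or $[1,2,1]$. There are constants $\Delta_0$ and $c>1$ such that $\Hyp$ is $\NP$-hard for every $\Delta\ge\Delta_0$.
\end{lemma}

\subsection{Independent sets, cuts and 2-spin systems on graphs}

For a graph $G$, let $\alpha(G)$ be the maximum size of an independent set, and let $\mc(G)$ be the maximum number of edges in a cut. The one external result that we use is the following standard consequence of the PCP theorem \cite{ALMSS}. It is the APX-hardness of the two problems on graphs of degree three, stated in additive form; see \cite{BK} for explicit gaps. The proof in \cite{SlySun} also starts from maximum cut on such graphs.

\begin{theorem}[\cite{AK,BK}]\label{thm:apx}
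There is a constant $\gamma>0$ such that, given an $n$-vertex graph $G$ of maximum degree at most $3$, it is $\NP$-hard to estimate $\alpha(G)$ with additive error at most $\gamma n$. The same holds for $\mc(G)$.
\end{theorem}

Gadgets need not be symmetric, so we fix an arbitrary orientation of the edges of each graph. For a binary function $g$ and a graph $G=(V,E)$, let
\[
Z_g(G)=\sum_{\sigma\colon V\to\{0,1\}}\ \prod_{(u,v)\in E}g(\sigma(u),\sigma(v)).
\]
The product is the \emph{weight} of $\sigma$. The \emph{blow-up} $G_t$ is obtained from $G$ by replacing each vertex with a \emph{cloud} of $t$ vertices, and each edge with a complete bipartite graph between the two clouds.

\begin{lemma}\label{lem:graphs}
Let $t$ be a positive integer, $g$ a binary function, and $G=(V,E)$ an $n$-vertex graph of maximum degree at most $3$.
\begin{enumerate}
\item[(a)] If each value of $g$ is within a factor of $2$ of the corresponding value of $[1,2^t,1]$, then $|\log Z_g(G)-t\mc(G)|\le3n$.
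\item[(b)] If $g(1,1)\le2^{-t}$ and the other three values of $g$ lie in $[2^{-1/t^2},2^{1/t^2}]$, then $|\log Z_g(G_t)-t\alpha(G)|\le3n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $n+|E|\le3n$. In (a), a configuration that cuts $s$ edges has weight within a factor of $2^{|E|}$ of $2^{ts}$. There are $2^n$ configurations, so
\[
2^{t\mc(G)-|E|}\le Z_g(G)\le2^{t\mc(G)+|E|+n}.
\]

In (b), call an edge of $G_t$ \emph{bad} if both of its ends have spin $1$. Since $G_t$ has $t^2|E|$ edges, a configuration with $b$ bad edges has weight at most $2^{|E|-tb}$, and a configuration with none has weight at least $2^{-|E|}$. There are $2^{t\alpha(G)}$ configurations that are $0$ outside the clouds of a fixed maximum independent set. They have no bad edges, so $Z_g(G_t)\ge2^{t\alpha(G)-|E|}$.

For the upper bound, group the configurations according to the set $U\subseteq V$ of vertices whose clouds contain a spin $1$. Let $e(U)$ be the number of edges of $G$ inside $U$. The group of $U$ has at most $2^{t|U|}$ members, each with at least $e(U)$ bad edges. Removing from $U$ one end of each of these $e(U)$ edges leaves an independent set, so $|U|-e(U)\le\alpha(G)$. Therefore
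\[
Z_g(G_t)\le\sum_{U\subseteq V}2^{t|U|}\,2^{|E|-te(U)}\le2^{t\alpha(G)+|E|+n}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hard}}

Swapping the spins exchanges $\OR$ and $\NAND$, so we may assume that $f$ realises $[1,2,1]$ or $\NAND$. Fix an integer $t\ge5/\gamma$, with $\gamma$ as in Theorem~\ref{thm:apx}. If $f$ realises $[1,2,1]$, then it realises the $t$-th power $[1,2^t,1]$. The hypotheses (a) and (b) of Lemma~\ref{lem:graphs} hold for all functions sufficiently close to $[1,2^t,1]$ and $\NAND$, respectively. We can therefore fix an $\{f\}$-gadget $F(x,y)$ and a rational $\lambda>0$ such that $g=\lambda F$ satisfies (a) or (b). These choices depend only on $f$.

Let $G$ be an $n$-vertex graph of maximum degree at most $3$. In case (a), set $G'=G$ and $\opt=\mc(G)$. In case (b), set $G'=G_t$ and $\opt=\alpha(G)$. Let $M$ be the number of edges of $G'$.

View $F$ as a hypergraph, with a vertex for each variable and a hyperedge for each factor. Construct $H$ from $G'$ by replacing each edge $(u,v)$ with a fresh copy of $F$, in which $x$ is identified with $u$ and $y$ with $v$. By Definition~\ref{def:realise}, each hyperedge has $k$ distinct vertices. If a hyperedge arises more than once then we keep a single copy, which changes no weight because $f$ is symmetric and Boolean. Summing over the internal vertices of the copies gives
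\[
\lambda^{M}Z_{f;H}=Z_g(G').
\]

The graph $G'$ has at most $tn$ vertices and maximum degree at most $3t$, and $F$ is fixed. Hence $H$ can be constructed in polynomial time, and it has at most $Cn$ vertices and maximum degree at most $\Delta_0$, where $C$ and $\Delta_0$ depend only on $f$. Put $c=2^{1/C}$. For every $\Delta\ge\Delta_0$, $H$ is an instance of $\Hyp$, and a valid output $\widehat Z$ is within a factor of $2^n$ of $Z_{f;H}$. By Lemma~\ref{lem:graphs},
\[
\bigl|\log(\lambda^M\widehat Z)-t\cdot\opt\bigr|\le4n.
\]
Rounding the logarithm to an integer and dividing by $t$ estimates $\opt$ with additive error at most $5n/t\le\gamma n$. This is $\NP$-hard by Theorem~\ref{thm:apx}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section, $k\ge2$ and $f=[w_0,\dots,w_k]$ is a Boolean function that is not in $\EASY(k)$. We first find a gadget on the assumption that pinning to $0$ is available, and then remove the assumption.

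\subsection{The shortest prefix that is not easy}

\begin{lemma}\label{lem:prefix}
The set $\{f,\delta_0\}$ realises $\NAND$ or $\OR$.
\end{lemma}
\begin{proof}
Pinning to $0$ realises $f_m=[w_0,\dots,w_m]$ for each $1\le m\le k$. Let $m$ be least such that $f_m$ is not easy. Every unary Boolean function is easy, so $m\ge2$. If $m=2$ then we are done, since $\NAND$ and $\OR$ are the only symmetric binary Boolean functions that are not easy. Suppose that $m\ge3$. As $f_{m-1}$ is easy, there are two cases.

\medskip\noindent\textbf{Case 1. The entries of $f_{m-1}$ are all $1$, or they alternate.}
Let $p$ be the easy function of arity $m$ that continues this pattern. Then $f_m$ differs from $p$ on the all-one input and nowhere else. Summing $p$ over $m-2\ge1$ of its arguments gives a positive constant $N$, namely $2^{m-2}$ or $2^{m-3}$. Summing $f_m$ in the same way therefore gives
\[
[N,N,N-1]\ \text{ if }w_m=0,\qquad\qquad[N,N,N+1]\ \text{ if }w_m=1.
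\]
If $w_m=0$, maximising gives $\NAND$. If $w_m=1$, summing once more gives $[2N,2N+1]$, which realises $\delta_1$. In this situation the last entry of $p$ is $0$, so $p$ alternates and the list of $f_m$ ends in $0,1,1$. Pinning $m-2$ arguments of $f_m$ to $1$ gives $\OR$.

\medskip\noindent\textbf{Case 2. Case 1 does not apply, and so $w_1=\dots=w_{m-2}=0$.}
Since $f_m$ is not easy, $w_{m-1}=1$. If $m=3$ then $w_0=0$, because $[1,0,1]$ alternates. Thus, whether $m=3$ or $m\ge4$, we have
\[
w_{m-3}=0\qquad\text{and}\qquad w_0+1<m-1.
\]
Summing $f_m$ over all but one of its arguments gives $[w_0+1,\ m-1+w_m]$, which therefore realises $\delta_1$. Pinning $m-3$ arguments of $f_m$ to $1$ now gives $[0,0,1,w_m]$. If $w_m=1$, pin one more argument to $1$. If $w_m=0$, sum over one argument. In either case the result is $[0,1,1]=\OR$.
\end{proof}

\subsection{Completing the proof}

Suppose first that $f$ realises $\delta_0$ or $\delta_1$. After swapping the spins if necessary, it realises~$\delta_0$. By Lemmas~\ref{lem:trans} and~\ref{lem:prefix}, it then realises $\NAND$ or $\OR$.

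Suppose instead that $f$ realises neither $\delta_0$ nor $\delta_1$. Since $f$ is not easy, it is not constant, so by Lemma~\ref{lem:classify} it is self-dual and realises $\EQ$. By Lemma~\ref{lem:prefix}, $\{f,\delta_0\}$ realises some $g\in\{\NAND,\OR\}$. By Lemma~\ref{lem:reference}, $f$ realises
\[
g(\xb)+g(\overline{\xb})=[1,1,0]+[0,1,1]=[1,2,1].
\]

In both cases Lemma~\ref{lem:hard} applies, and Theorem~\ref{thm:main} follows.\qed

\end{document}
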